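\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Universal Covers of Uniform Spaces via Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestovskii and Plaut that a
coverable uniform space has a generalized universal cover, together with its
lifting, universal and functorial properties. To lift a map through a cover we
choose preimages arbitrarily, record the failure of continuity as a cocycle,
and remove it by multiplying along chains. This step lifts no chains or
homotopies, and the structure theory of prodiscrete actions is never needed.
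\end{abstract}

\section{Introduction}

In this paper we prove, directly from the definitions, the main theorem of
Berestovskii and Plaut \cite{BP} on generalized universal covers. It consists
of the four statements given below as Theorems \ref{existence}--\ref{universal}.
The applications made in \cite{BP} to fundamental groups, dimension and
particular classes of spaces are not treated here.

The covers in question were introduced by Plaut \cite{P}. They are quotients by
complete groups acting prodiscretely (Definition \ref{cover}), a typical
example being $\mathbb{R}^{\mathbb{N}}\rightarrow
(\mathbb{R}/\mathbb{Z})^{\mathbb{N}}$. The difficulty in working with them is
that their fibers need not be discrete, so that a chain of nearby points in the
base may have many lifts with the same starting point.

We recall the construction from \cite{BP}. Entourages are symmetric, every
space has a basepoint $\ast$, and a \textit{map} is a uniformly continuous
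function that preserves basepoints. Let $E$ be an entourage of a uniform space
$X$. An $E$-\textit{chain} is a sequence $(x_{0},\dots ,x_{n})$, $n\geq 1$,
whose consecutive pairs lie in $E$; the trivial chain at $x$ is written
$(x,x)$. A \textit{move} passes from one $E$-chain to another by inserting or
deleting an interior term, and $[x_{0},\dots ,x_{n}]_{E}$ denotes the class of
a chain under finite sequences of moves. The classes starting at $\ast$ form a
uniform space $X_{E}$ with an endpoint map $\phi _{XE}:X_{E}\rightarrow X$, and
those that also end at $\ast$ form a group $\delta _{E}(X)$. Letting $E$
shrink, one obtains a space and its \textit{deck group}
\begin{equation*}
\widetilde{X}:=\varprojlim X_{E},\qquad \delta _{1}(X):=\varprojlim \delta
_{E}(X),
\end{equation*}
with projections $\phi _{E}:\widetilde{X}\rightarrow X_{E}$. For $E=X\times X$
we have $X_{E}=X$, and this projection is written $\phi$.

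\begin{definition}
Call $E$ a covering entourage if $\phi _{E}$ is surjective, and a universal
entourage if $\phi _{XE}$ is a uniform homeomorphism. The space $X$ is
coverable if its covering entourages form a base and include $X\times X$. It is
universal if its universal entourages form a base.
\end{definition}

The first theorem is the conjunction of Propositions \ref{iscover} and
\ref{isuniversal}. The other three are proved in Section \ref{liftsec}.

\begin{theorem}
\label{existence}(Existence) If $X$ is coverable, then $\widetilde{X}$ is
universal and $\phi :\widetilde{X}\rightarrow X$ is a cover with group $\delta
_{1}(X)$.
\end{theorem}

\begin{theorem}
\label{lifting}(Lifting) Let $p:W\rightarrow Y$ be any cover of uniform spaces.
For every map $f:Z\rightarrow Y$ from a universal space there is exactly one
map $h:Z\rightarrow W$ with $p\circ h=f$.
\end{theorem}

In particular, such maps lift uniquely to $\widetilde{Y}$ when $Y$ is
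coverable. We write $\psi :\widetilde{Y}\rightarrow Y$ for the projection.

\begin{theorem}
\label{induced}(Induced Mapping) A map $f:X\rightarrow Y$ of coverable spaces
determines exactly one map $\widetilde{f}:\widetilde{X}\rightarrow
\widetilde{Y}$ with $\psi \circ \widetilde{f}=f\circ \phi$. This assignment
respects identities and composition, and $\widetilde{f}$ restricts to a
continuous homomorphism $f_{\ast }:\delta _{1}(X)\rightarrow \delta _{1}(Y)$
satisfying $\widetilde{f}(ga)=f_{\ast }(g)\widetilde{f}(a)$ for $g\in \delta
_{1}(X)$ and $a\in \widetilde{X}$. When $f$ is a cover, $\widetilde{f}$ is a
uniform homeomorphism.
\end{theorem}

\begin{theorem}
\label{universal}(Universal Property) Let $f:X\rightarrow Y$ be a cover of a
coverable space $Y$. Exactly one map $f_{B}:\widetilde{Y}\rightarrow X$
satisfies $f\circ f_{B}=\psi$. If $X$ is also coverable, then $f_{B}$ is a
cover with group $f_{\ast }(\delta _{1}(X))$.
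\end{theorem}

Most of the work lies in Theorem \ref{lifting}. The proof in \cite{BP} first
treats discrete covers, showing by induction on chain homotopies that they
induce uniform homeomorphisms $W_{E}\rightarrow Y_{p(E)}$. It then invokes
\cite[Theorem 48]{P} to resolve an arbitrary cover into an inverse system of
discrete ones. Theorem \ref{existence} rests there on a further result about
inverse limits of actions \cite[Theorem 44]{P}, and on an identification of the
iterated spaces $(X_{E})_{D^{\ast }}$. Plaut's later extension to weakly
chained spaces \cite{PW} also uses the resolution into discrete covers, and
LaBuz \cite{L} constructs such resolutions without a group. Brodskiy, Dydak,
LaBuz and Mitra \cite{BDLM1,BDLM2} take another route, through Rips complexes.
They show that for a prodiscrete action chains have lifts, that these lifts are
approximately unique, and that with complete fibers one can then lift
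generalized paths. Their theory includes non-regular coverings, to which our
argument does not apply.

Our proof of Theorem \ref{lifting} needs no intermediate spaces and no
approximate lifts. We take any function $s$ with $p\circ s=f$, and look for $h$
in the form $h(z)=t(z)s(z)$ with $t(z)$ in the covering group. Modulo a small
normal subgroup, continuity prescribes the ratio $t(x)^{-1}t(y)$ for nearby $x$
and $y$. Multiplying these ratios along a chain gives a formula for $t$. This
is an adaptation of the classical proof that a principal bundle with totally
disconnected group over a simply connected base is trivial
(cf.\ \cite[\S 13]{S}); we have not seen it used for the covers of \cite{P}.

The other ingredients are known in substance. The entourages $\widetilde{E}$
used below occur in \cite{BP}, and define the uniformity in \cite{BDLM1}.
Proposition \ref{isuniversal} is the chain lifting argument of \cite{BP} and
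\cite{PW}, shortened by carrying it out in $\widetilde{X}$ itself. Theorems
\ref{induced} and \ref{universal} follow formally from unique lifting, much as
in \cite{BP}. All of these steps are proved in full.

\section{The Limit of the Fundamental Inverse System}

Concatenation of $E$-chains is compatible with moves, so their classes form a
groupoid. The identities are the classes $[x,x]_{E}$, and inverses are given by
reversal. For an entourage $D\subset E$ put
\begin{equation*}
D^{\ast }:=\{(u,\,u[x,y]_{E}):u\in X_{E}\text{ ends at }x,\ (x,y)\in D\}.
\end{equation*}
These relations are reflexive, symmetric and monotone in $D$, and $(D^{\ast
})^{2}\subset (D^{2})^{\ast }$ when $D^{2}\subset E$. They are therefore a base
for a uniformity on $X_{E}$, which is the one used in \cite{BP}. The basepoint
is $[\ast ,\ast ]_{E}$. For $F\subset E$ the bonding map $X_{F}\rightarrow
X_{E}$ regards an $F$-chain as an $E$-chain; it carries $D^{\ast }$ into
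$D^{\ast }$ for every $D\subset F$.

A point $a\in \widetilde{X}$ is a compatible family of classes $a_{E}$, all
ending at $\phi (a)$. Let $\widetilde{E}:=\phi _{E}^{-1}(E^{\ast })$. If $a$
and $b$ end at $x$ and $y$, then
\begin{equation}
(a,b)\in \widetilde{E}\quad \Longleftrightarrow \quad (x,y)\in E\ \text{ and }\
b_{E}=a_{E}[x,y]_{E}.  \label{close}
\end{equation}
Since $\widetilde{D}\subset \phi _{E}^{-1}(D^{\ast })$ for $D\subset E$, the
sets $\widetilde{E}$ are a base for the inverse limit uniformity. The group
$\delta _{1}(X)=\phi ^{-1}(\ast )$ acts freely on $\widetilde{X}$ by
$(ga)_{E}=g_{E}a_{E}$, and $g$ carries the basepoint to the point $g$.

We now state precisely what a cover is (see \cite{P}, and
\cite[Section 3]{BDLM2} for the conditions on the action). Let $G$ be a group
of uniform homeomorphisms of $W$. For an entourage $E$ of $W$ define a subset
and a subgroup of $G$ by
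\begin{align*}
U(E)& :=\{g:(w,gw)\in E\text{ for all }w\}, \\
N(E)& :=\langle g:(w,gw)\in E\text{ for some }w\rangle .
\end{align*}
The sets $U(E)$ are a neighborhood base at $1$ for the topology of uniform
convergence.

\begin{definition}
\label{cover}The action of $G$ is isomorphic if the $G$-invariant entourages
form a base. It is prodiscrete if for each entourage $D$ some entourage $E$
satisfies $N(E)\subset U(D)$. Suppose that both conditions hold and that $G$ is
complete and Hausdorff. A cover with group $G$ is then a surjective map
$p:W\rightarrow Y$ that sends entourages to entourages and whose fibers are the
orbits of $G$; that is, $Y$ is the uniform quotient $W/G$.
\end{definition}

\begin{proposition}
\label{iscover}Let $X$ be coverable and $E$ a covering entourage. Then $\phi
_{E}$ is a cover with group $K_{E}:=\{g\in \delta _{1}(X):g_{E}=1\}$. In
particular, $\phi$ is a cover with group $\delta _{1}(X)$.
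\end{proposition}

\begin{proof}
Let $D\subset E$. By (\ref{close}), $\widetilde{D}$ is invariant, and
$(a,ga)\in \widetilde{D}$ if and only if $g_{D}=1$. The latter condition does
not involve $a$, so $N(\widetilde{D})=U(\widetilde{D})=K_{D}$. Thus the action
is isomorphic and prodiscrete, and uniform convergence gives $K_{E}$ its
topology as a closed subgroup of the product of the discrete groups $\delta
_{D}(X)$. Hence $K_{E}$ is complete and Hausdorff.

The group $K_{E}$ preserves each fiber of $\phi _{E}$. If $a_{E}=b_{E}$, then
$(b_{D}a_{D}^{-1})_{D}$ is an element of $K_{E}$ carrying $a$ to $b$. So the
fibers are the orbits.

It remains to see that $\phi _{E}(\widetilde{D})\supset D^{\ast }$ for covering
entourages $D\subset E$. Given $(u,u[x,y]_{E})\in D^{\ast }$, choose $a$ with
$a_{E}=u$ and then $b$ with $b_{D}=a_{D}[x,y]_{D}$. The pair $(a,b)$ lies in
$\widetilde{D}$ and projects to the given one.
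\end{proof}

\section{Lifting and Universal Properties\label{liftsec}}

When $\phi _{XE}$ is surjective it carries each $D^{\ast }$ onto $D$.
Consequently $E$ is universal if and only if $\phi _{XE}$ is bijective, that
is, each point is joined to $\ast$ by exactly one class of $E$-chains.
Equivalently, each point is joined to $\ast$ by an $E$-chain and $\delta
_{E}(X)$ is trivial. In a universal space every entourage $A$ contains a
universal one, so every point is joined to $\ast$ by an $A$-chain.

\begin{proposition}
\label{isuniversal}If $E$ is a covering entourage of $X$, then $\widetilde{E}$
is a universal entourage of $\widetilde{X}$. Hence $\widetilde{X}$ is universal
whenever $X$ is coverable.
\end{proposition}

\begin{proof}
By (\ref{close}) and induction, $(\ast =a^{0},a^{1},\dots ,a^{n})$ is an
$\widetilde{E}$-chain if and only if there is an $E$-chain $\alpha =(\ast
=x_{0},\dots ,x_{n})$ with
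\begin{equation}
a_{E}^{i}=[x_{0},\dots ,x_{i}]_{E}\qquad (1\leq i\leq n).  \label{prefix}
\end{equation}
To join $\ast$ to a given point $a$, let $\alpha$ represent $a_{E}$, put
$a^{n}=a$, and choose the interior terms using the surjectivity of $\phi _{E}$.

Now take an $\widetilde{E}$-chain with $a^{0}=a^{n}=\ast$. By (\ref{prefix}),
moves reduce $\alpha$ to $(\ast ,\ast )$. Copy each move in $\widetilde{X}$:
when $x_{i}$ is deleted, delete $a^{i}$, and when $y$ is inserted after
$x_{i}$, insert any point with $E$-coordinate $[x_{0},\dots ,x_{i},y]_{E}$.
This preserves (\ref{prefix}), because a move does not change the class of the
initial segment ending at any retained term. So the $\widetilde{E}$-chain is
also reduced to $(\ast ,\ast )$.
\end{proof}

This establishes Theorem \ref{existence}. The next proof is independent of it.

\medskip

\begin{proof}[Proof of Theorem \ref{lifting}]
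Let $G$ be the group of $p$, and let $E$ range over the invariant entourages of
$W$. Invariance makes $N(E^{3})$ a normal subgroup; put $G_{E}:=G/N(E^{3})$. By
the definition of $N(E^{3})$,
\begin{equation}
(gw,g^{\prime }w)\in E^{3}\text{ for some }w\quad \Longrightarrow \quad
g=g^{\prime }\text{ in }G_{E}.  \label{rigid}
\end{equation}
The subgroups $N(E^{3})\supset U(E)$ are open, hence closed, and by
prodiscreteness they are a neighborhood base at $1$. A compatible family of
their cosets is thus a Cauchy filter base of closed sets, and so has exactly
one common point. In other words,
\begin{equation}
G=\varprojlim G_{E}.  \label{limit}
\end{equation}

\textit{Existence.} Choose any function $s:Z\rightarrow W$ with $p\circ s=f$
and $s(\ast )=\ast$. For each $E$ choose a universal entourage $A_{E}$ of $Z$
with $f(A_{E})\subset p(E)$. If $(x,y)\in A_{E}$, then some pair in $E$ lies
over $(f(x),f(y))$, and translating this pair we find $g\in G$ with
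\begin{equation}
(s(x),\,gs(y))\in E.  \label{defect}
\end{equation}
By (\ref{rigid}) the image $c_{E}(x,y)$ of $g$ in $G_{E}$ does not depend on
the choice of $g$. Suppose that $(x,y)$, $(y,z)$, $(x,z)$ all lie in $A_{E}$,
with corresponding elements $g,g^{\prime },g^{\prime \prime }$. Then
$(g^{\prime \prime }s(z),\,s(x),\,gs(y),\,gg^{\prime }s(z))$ is an $E$-chain,
and (\ref{rigid}) gives the cocycle identity
\begin{equation*}
c_{E}(x,y)\,c_{E}(y,z)=c_{E}(x,z).
\end{equation*}
For an $A_{E}$-chain $(z_{0},\dots ,z_{n})$ from $\ast$ to $z$, the product
\begin{equation*}
t_{E}(z):=c_{E}(z_{0},z_{1})\,c_{E}(z_{1},z_{2})\cdots c_{E}(z_{n-1},z_{n})
\end{equation*}
is therefore unchanged by moves. Since $A_{E}$ is universal, it depends only on
$z$.

If $F\subset E$, an element satisfying (\ref{defect}) for $F$ also satisfies it
for $E$. Computing both products along one $(A_{E}\cap A_{F})$-chain, we see
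that $t_{F}(z)$ projects to $t_{E}(z)$. By (\ref{limit}) these elements define
$t(z)\in G$, and $t(\ast )=1$. Put
\begin{equation*}
h(z):=t(z)s(z),
\end{equation*}
so that $p\circ h=f$ and $h(\ast )=\ast$.

Given an entourage $D$ of $W$, choose $E\subset D$ with $N(E^{3})\subset U(D)$.
Let $(x,y)\in A_{E}$ and take $g$ as in (\ref{defect}). Since
$t_{E}(y)=t_{E}(x)c_{E}(x,y)$, we have $t(y)=m\,t(x)g$ for some $m\in
N(E^{3})$. The point $w:=t(x)gs(y)$ satisfies $(h(x),w)\in E$ by invariance,
and $(w,h(y))=(w,mw)\in D$. Hence $h(A_{E})\subset D^{2}$, and $h$ is uniformly
continuous.

\textit{Uniqueness.} If $h^{\prime }$ is another such map, write $h^{\prime
}(z)=k(z)h(z)$ with $k(z)\in G$ and $k(\ast )=1$. For $(x,y)$ in the entourage
$A:=h^{-1}(E)\cap (h^{\prime })^{-1}(E)$, the sequence $(k(x)h(y),\,h^{\prime
}(x),\,k(y)h(y))$ is an $E$-chain, so $k(x)=k(y)$ in $G_{E}$ by (\ref{rigid}).
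Following an $A$-chain from $\ast$ to $z$ gives $k(z)=1$ in $G_{E}$. As $E$ is
arbitrary, $k(z)=1$ by (\ref{limit}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{induced} and \ref{universal}]
By Theorem \ref{existence}, the universal cover of a coverable space may serve
in Theorem \ref{lifting} either as the domain or as the cover. Define
$\widetilde{f}$ to be the unique lift of $f\circ \phi$ through $\psi$.
Uniqueness shows that identities and composition are respected. For $g\in
\delta _{1}(X)$, the point $f_{\ast }(g):=\widetilde{f}(g)$ lies in $\psi
^{-1}(\ast )=\delta _{1}(Y)$. The function $a\mapsto f_{\ast
}(g)^{-1}\widetilde{f}(ga)$ is again a map lifting $f\circ \phi$, so it equals
$\widetilde{f}$. Thus
\begin{equation}
\widetilde{f}(ga)=f_{\ast }(g)\widetilde{f}(a).  \label{equivariant}
\end{equation}
Taking $a\in \delta _{1}(X)$ shows that $f_{\ast }$ is a homomorphism. It is
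continuous, being a restriction of $\widetilde{f}$.

Now let $f$ be a cover. The map $f_{B}$ is the unique lift of $\psi$ through
$f$, and for this only $Y$ need be coverable. If $X$ is coverable too, let
$r:\widetilde{Y}\rightarrow \widetilde{X}$ be the lift of $f_{B}$ through
$\phi$. Then
\begin{equation*}
\psi \circ \widetilde{f}\circ r=f\circ \phi \circ r=\psi \qquad \text{and}
\qquad f\circ \phi \circ r\circ \widetilde{f}=\psi \circ \widetilde{f}=f\circ
\phi .
\end{equation*}
Uniqueness of lifts allows us to cancel covers on the left. Cancelling $\psi$
in the first equation, and $f$ and then $\phi$ in the second, we find that $r$
is inverse to $\widetilde{f}$. So $\widetilde{f}$ is a uniform homeomorphism,
and $f_{B}=\phi \circ \widetilde{f}^{-1}$ is a cover with group
$\widetilde{f}\,\delta _{1}(X)\widetilde{f}^{-1}$. By (\ref{equivariant}) this
group is $f_{\ast }(\delta _{1}(X))$.
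\end{proof}

\begin{corollary}
Let $Y$ be coverable. Then $Y$ is universal exactly when $\delta _{1}(Y)=1$.
If $f:Z\rightarrow Y$ is a cover with $Z$ universal, its lift $Z\rightarrow
\widetilde{Y}$ is a uniform homeomorphism.
\end{corollary}

\begin{proof}
If $Z$ is universal, the endpoint maps identify a cofinal part of the system
$(Z_{E})$ with the constant system $Z$. So $Z$ is coverable, $\widetilde{Z}=Z$
and $\delta _{1}(Z)=1$. This gives one implication and, with Theorem
\ref{induced}, the last assertion. Conversely, if $\delta _{1}(Y)=1$ then the
cover $\psi$ is a uniform homeomorphism from a universal space onto $Y$.
\end{proof}

\begin{remark}
The choice of basepoint in a coverable space is immaterial. Given $x\in X$,
choose $a\in \phi ^{-1}(x)$. Left multiplication by the classes $a_{E}$
identifies the inverse system based at $x$ with the one based at $\ast$.
\end{remark}

\begin{remark}
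For an isomorphic prodiscrete action on a Hausdorff space, $G$ is automatically
Hausdorff, and by (\ref{rigid}) each function $g\mapsto gw$ is a uniform
homeomorphism onto an orbit. Completeness of $G$ then means completeness of the
fibers. This holds for inverse limits of discrete covers, the form in which
covers enter the lifting proof of \cite{BP}. It cannot be omitted. The bounded
integer sequences act isomorphically and prodiscretely on the bounded real
sequences, taken with the product uniformity. The quotient is
$(\mathbb{R}/\mathbb{Z})^{\mathbb{N}}$, but the path $\tau \mapsto (n\tau
\bmod 1)_{n}$, $0\leq \tau \leq 1$, has no lift starting at $0$, since the only
candidate $(n\tau )_{n}$ is unbounded for $\tau >0$.
\end{remark}

\begin{thebibliography}{9}
\bibitem{BP} V. Berestovskii and C. Plaut, \textit{Generalized universal covers
of uniform spaces}, arXiv:math/0607353; published as \textit{Uniform universal
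covers of uniform spaces}, Topology Appl. 154 (2007), 1748--1777.

\bibitem{BDLM1} N. Brodskiy, J. Dydak, B. LaBuz and A. Mitra, \textit{Rips
complexes and covers in the uniform category}, arXiv:0706.3937.

\bibitem{BDLM2} N. Brodskiy, J. Dydak, B. LaBuz and A. Mitra, \textit{Group
actions and covering maps in the uniform category}, arXiv:0802.4304.

\bibitem{L} B. LaBuz, \textit{Inverse limits of uniform covering maps},
arXiv:0808.4119.

\bibitem{P} C. Plaut, \textit{Quotients of uniform spaces}, Topology Appl. 153
(2006), 2430--2444.

\bibitem{PW} C. Plaut, \textit{Weakly chained spaces}, Topology Appl. (2025),
109651; arXiv:2001.03112.

\bibitem{S} N. Steenrod, \textit{The Topology of Fibre Bundles}, Princeton
University Press, 1951.
\end{thebibliography}

\end{document}
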